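\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{note}[thm]{Note}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\rr}{\mathfrak r}
\newcommand{\ia}{\mathfrak a}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Top}{\mathit{Top}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Weil representations over finite rings]{The Weil representation of a unitary group over a finite ring with involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible constituents of the Weil representation of the unitary group of a finite ring with involution, acting on an arbitrary finite symplectic module. The only hypothesis, automatic in odd characteristic, is that $1$ be the trace of a central element. We decide when this representation is multiplicity free. Over a commutative local principal ring it always is, whether or not the module is free, and we give the number and degrees of its constituents in closed form. Over a local field of any residual characteristic, we show that the restriction to the stabilizer of any hermitian lattice is multiplicity free, and we decompose it unless the ramification is wild.
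\end{abstract}

\maketitle

\section{Introduction}

Let $F/K$ be a separable quadratic extension of non-archimedean local fields of residual characteristic $p$. A unitary group of rank $m$ attached to $F/K$ lies in $\Sp_{2m}(K)$ and carries a Weil representation, and one would like to know how this breaks up under a compact open subgroup. For the symplectic group itself and odd $p$, Prasad \cite{P} settled the case of the stabilizer of a self-dual lattice, and Maktouf and Torasso \cite{MT} that of every maximal compact subgroup. Takahashi \cite{T} has recently treated its maximal compact and Iwahori subgroups for all $p$, when $K$ has characteristic zero.

The question leads to finite rings. Let $A$ be a finite, commutative, local, principal ring of odd characteristic with an involution, and let $V$ be a free $A$-module with a non-degenerate hermitian or skew-hermitian form. The Weil representation of its isometry group was decomposed by Cliff, McNeilly and Szechtman \cite{CMS} when the involution is trivial, and by G\'erardin \cite{Ge} and Szechtman \cite{S} when it is unramified. Herman and Szechtman \cite{HS} dealt with ramified quadratic extensions. They proved that the representation is multiplicity free, that its constituents are monomial, and counted them. They also found the degrees when the base ring is a field, the remaining degrees being supplied by \cite{CHQS}. The ramified case of odd length is in \cite{HSS}, and the Clifford theory of all these cases in \cite{SS}. For the trivial involution, Dutta and Prasad \cite{DP} allowed $V$ to be any finite module. As far as we know, no full decomposition has been given for other involutions when $V$ is not free, or for a general non-principal ring.

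Here we allow the ring to be non-principal and non-commutative, and the module to be arbitrary. In place of odd characteristic we ask only for a central element $\theta$ with $\theta+\theta^*=1$. Our main result, Theorem \ref{main}, classifies the irreducible constituents in this generality. They come from pairs $(N,\tau)$, where $N$ is an isotropic submodule and $\tau$ is an irreducible representation of the isometry group of $N^\perp/N$. We deduce a necessary and sufficient condition for multiplicity one (Theorem \ref{mf}), and the exact multiplicities in a stable range (Theorem \ref{stable}). Multiplicity one can fail over non-principal rings but, perhaps surprisingly, it can also hold.

Over a commutative local principal ring the answer becomes explicit for every module (Theorems \ref{prin} and \ref{prindeg}, Corollary \ref{count}). The decomposition, count and degrees of \cite{HS} correspond to a single Jordan block of even length in the ramified case. Returning to $F/K$, we obtain the decomposition under the stabilizer of any lattice, and in particular under every maximal compact subgroup, provided $F/K$ is not wildly ramified (Theorem \ref{tame}). This answers the question that motivated \cite{HS}. Multiplicity one is proved with no restriction on $F/K$ (Theorem \ref{local}).

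Two things are not achieved. In the wildly ramified case we do not list the constituents. For a general ring outside the stable range, the multiplicities are given only as ranks of matrices, and the degrees only under a condition on the socle.

Our method has a long history over finite fields. That self-dual submodules produce invariants of Weil representations is the theme of Nebe, Rains and Sloane \cite{NRS}. Operators attached to Lagrangian relations are studied by Neretin \cite{Ne}, and they are used to describe commuting algebras by Gross, Nezami and Walter \cite{GNW}. For symplectic-orthogonal pairs over a field in the stable range, our decomposition is that of Gurevich and Howe \cite{GH}, Montealegre-Mora and Gross \cite{MG} and Kriz \cite{K}. What makes these ideas available over any ring and in any rank is a description of the orbits of the unitary group on $V$, which we derive from Witt's theorem.

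The plan is as follows. \S\ref{weil} sets up the Weil module $X$. \S\ref{orb} describes the orbits, and \S\ref{comm} the commuting algebra. \S\ref{const} classifies the constituents of $X$, while \S\ref{mult} and \S\ref{deg} study their multiplicities and degrees. \S\ref{secprin} works out the case of a principal ring, and \S\ref{secloc} turns to local fields.

\section{Schr\"odinger and Weil modules}\label{weil}

Throughout, $B$ is a finite ring with involution $*$ and Jacobson radical $J$, and $\theta$ is a central element of $B$ satisfying
$$\theta+\theta^*=1.$$
If $|B|$ is odd we may take $\theta=1/2$. The unitary group is $U=\{g\in B\,|\,g^*g=1\}$.

A \emph{symplectic $B$-module} is a finite left $B$-module $V$ with a non-degenerate bicharacter $\la\,,\ra:V\times V\to\C^\times$ such that
$$\la v,v\ra=1,\quad \la bu,v\ra=\la u,b^*v\ra,\qquad u,v\in V,\ b\in B.$$
We fix such a $V$. Submodules are $B$-submodules, and isometries are $B$-linear bijections preserving the forms. If $Y$ is a submodule, then so is $Y^\perp$, and $|Y||Y^\perp|=|V|$.

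\begin{exa}\label{ex}
(a) Let $A$ be a finite ring with involution having a central $\theta$ as above, and let $V$ be a symplectic $A$-module. Give $B=\End_A(V)$ the adjoint involution. Then $V$ is a symplectic $B$-module, and $U$ is the group of $A$-linear automorphisms of $V$ preserving $\la\,,\ra$.

(b) Suppose $A$ is commutative. Let $h$ be a non-degenerate hermitian or skew-hermitian form on a finite $A$-module $V$, linear in the second variable. Let $\mu$ be a character of $A^+$ that is primitive (its kernel contains no non-zero ideal) and trivial on all $h(v,v)$. Then (a) applies to $\la u,v\ra=\mu(h(u,v))$, and $U$ is the unitary group of $h$. This includes the setting of \cite{HS}.
\end{exa}

Put $c(u,v)=\la u,\theta v\ra$, so that $c(u,v)c(v,u)^{-1}=\la u,v\ra$. By the Stone--von Neumann theorem there is, up to equivalence, just one irreducible family of unitary operators $S(v)$ on a space $X$ such that
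$$S(u)S(v)=c(u,v)S(u+v),\qquad u,v\in V.$$
This is the Schr\"odinger module of $V$. It has dimension $\sqrt{|V|}$, the $S(v)$ form a basis of $\End(X)$, and $\tr S(v)=0$ for $v\neq0$.

Let $\mathcal G$ be the group of additive automorphisms of $V$ that preserve $\la\,,\ra$ and commute with $\theta$. Each $g\in\mathcal G$ preserves $c$, so there is a unitary operator $R(g)$, unique up to a scalar, with $R(g)S(v)R(g)^{-1}=S(gv)$. Consequently
\begin{equation}\label{inv}
\textstyle\sum_v f(v)S(v)\text{ commutes with }R(g)\iff f\circ g=f.
\end{equation}

\begin{lem}\label{cyc}
Let $z\in\mathcal G$ have order $n\geq2$, and suppose that no power $z^i\neq1$ fixes a non-zero vector. Scale $R(z)$ so that $R(z)^n=1$. Then the $n$-th roots of unity occur as eigenvalues of $R(z)$ with multiplicities $r,\dots,r,r\pm1$, in some order, for some $r\geq 0$.
\end{lem}

\begin{proof}
Call the multiplicities $r_i$. We have $\sum r_i=\sqrt{|V|}$, and (\ref{inv}) gives $\sum r_i^2=1+(|V|-1)/n$. Hence $\sum_{i<j}(r_i-r_j)^2=n-1$. If $n$ integers are not all equal, at least $n-1$ pairs of them differ, with equality only if all but one of them coincide. The result follows.
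\end{proof}

The next lemma adapts the determinant argument of \cite[\S3]{CMS}.

\begin{lem}
There is a representation $W$ of $\mathcal G$ on $X$ with $W(g)\in\C^\times R(g)$ for all $g$.
\end{lem}

\begin{proof}
The ring $D=\Z[\theta]\subseteq\End(V)$ is a product of local rings permuted by $*$. This splits $V$ into orthogonal $\mathcal G$-stable pieces, and $X$ into a tensor product. We may thus assume that $D$ is local or a product of two local rings interchanged by $*$.

In the second case let $e$ be the identity of one factor. Then $c$ is trivial on $eV$ and $|eV|=\sqrt{|V|}$, so the fixed points of $S(eV)$ form a line. Let $W(g)$ be the multiple of $R(g)$ acting trivially on it.

In the first case consider the roots of unity $z\in D$ of order prime to the residual characteristic such that $zz^*=1$. They form a cyclic group. It is non-trivial, for if $*$ is trivial on the residue field, then $\theta+\theta^*=1$ forces odd characteristic. Lemma \ref{cyc} applies to a generator $z$, so $R(z)$ has eigenspaces $X_1,X_2$ (the second possibly zero) with $\dim X_1=\dim X_2+1$. The operator $\sum_vS(zv)S(v)^{-1}$ has non-zero trace and intertwines each $S(u)$ with $S(zu)$, so it is a multiple of $R(z)$. It commutes with every $R(g)$, because $z$ is central in $\mathcal G$. Let $W(g)$ be the unique non-zero multiple of $R(g)$ having equal determinants on $X_1$ and $X_2$. Uniqueness makes $W$ multiplicative.
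\end{proof}

We call $W$, or its pull-back to a group mapping into $\mathcal G$, a Weil representation. It is unitary, and unique up to a linear character. In particular, $X$ is now a $U$-module.

\section{The orbits of $U$ on $V$}\label{orb}

We use two known results. The first is Bass's theorem \cite[(20.9)]{L}: if $I$ is a left ideal of a semilocal ring $B$ and $Bb+I=B$, then $b+I$ contains a unit. The second is Witt's theorem in the form given in \cite{F}: an isometry between direct summands of a unimodular quadratic space over a semiperfect ring extends to an isometry of the whole space.

\begin{lem}\label{witt}
Let $I$ be a left ideal of $B$. Suppose $b\in B$ satisfies $Bb+I=B$ and $b^*b-1\in I+I^*$. Then $b+I$ meets $U$.
\end{lem}

\begin{proof}
The hypotheses depend only on $b+I$, so we may assume that $b$ is a unit.

Suppose first that $J=0$. Then $I=B(1-f)$ for an idempotent $f$, and $f^*b^*bf=f^*f$ since $If=0$. View the right module $B$ as a quadratic space by means of $(x,y)\mapsto x^*\theta y$, with the minimal form parameter. Its hermitian form $x^*y$ is unimodular, and its isometries are the left multiplications by elements of $U$. Left multiplication by $b$ is an isometry $fB\to bfB$. By Witt's theorem, $gf=bf$ for some $g\in U$, that is, $g-b\in I$.

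In general, use bars for images in $B/J$. By the first case we may assume that $s=b^*b-1\in J$. Write $s=x+y^*$ with $x,y\in I$. Since $s=s^*$, we have $s=k+k^*$ for $k=\theta x+\theta^*y\in I$. Choose $e\in I$ such that $\bar e$ is an idempotent generating $\bar I$. From $\bar k=\bar k\bar e=-\bar k^*$ we get $\bar k=\bar e^*\bar k\bar e$. Therefore $k'=e^*(\theta k-\theta^*k^*)e$ lies in $I$ and satisfies $k'^*=-k'$ and $\bar k'=\bar k$. Replacing $k$ by $k-k'$, we may assume that $k\in I\cap J$.

Now suppose that $b^*b=1+k+k^*$ with $k\in I\cap J^n$ and $n\geq1$. Then $b$ is a unit. Put $j=(b^*)^{-1}k\in I\cap J^n$. We find
$$(b-j)^*(b-j)=1+j^*j=1+k_1+k_1^*,\qquad k_1=\theta j^*j\in I\cap J^{2n}.$$
As $J$ is nilpotent, iterating this step ends in an element of $U\cap(b+I)$.
\end{proof}

By a \emph{symmetric pair} $(Y,\beta)$ we mean a submodule $Y$ of $V$ with a symmetric, possibly degenerate, bicharacter $\beta$ on $Y$ such that $\beta(bu,v)=\beta(u,b^*v)$ for all $b\in B$. It defines a $U$-invariant function
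$$\gamma_{Y,\beta}(v)=\begin{cases}\beta(\theta v,v)&\text{if }v\in Y,\\0&\text{if }v\in V\setminus Y.\end{cases}$$

\begin{prop}\label{gauss}
The $\gamma_{Y,\beta}$ span the space of $U$-invariant functions $V\to\C$.
\end{prop}

\begin{proof}
Their span contains $1$ and is closed under pointwise products, so it suffices to show that they separate orbits. Suppose they all agree at $v$ and $w$. Taking $\beta=1$ we get $Bv=Bw$. Write $w=bv$ and let $I$ be the annihilator of $v$, so that $Bb+I=B$. For a character $\chi$ of $B^+$ trivial on $I+I^*$, the rule
$$\beta(xv,yv)=\chi(x^*y+y^*x),\qquad x,y\in B,$$
defines a symmetric pair $(Bv,\beta)$ with $\gamma_{Bv,\beta}(xv)=\chi(x^*x)$. Hence $\chi(b^*b)=\chi(1)$ for all such $\chi$, which means that $b^*b-1\in I+I^*$. Lemma \ref{witt} yields $g\in U$ with $gv=bv=w$.
\end{proof}

\section{The commuting algebra of $X$}\label{comm}

Give $V\oplus V$ the form $\la(x,y),(x',y')\ra=\la x,x'\ra^{-1}\la y,y'\ra$. A \emph{Lagrangian relation} is a submodule $L$ of $V\oplus V$ with $L=L^\perp$. We attach to it the operator
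$$T_L=\sum_{(x,y)\in L}S(y)S(x)^{-1},$$
which commutes with $U$.

\begin{lem}\label{unique}
The operator $T_L$ is non-zero, and it spans the space of all $T\in\End(X)$ such that $S(y)T=TS(x)$ for every $(x,y)\in L$.
\end{lem}

\begin{proof}
Since $L$ is isotropic and $\theta$-stable, $c(x,x')=c(y,y')$ for $(x,y),(x',y')\in L$. Thus $T\mapsto S(y)TS(x)^{-1}$ is a representation of $L$. Its character vanishes away from $0$ and its degree is $|V|=|L|$, so its fixed space is a line. This line contains $T_L$, and $\tr T_L=|\{x\,|\,(x,x)\in L\}|\dim X\neq0$.
\end{proof}

\begin{thm}\label{span}
There is a bijection $L\leftrightarrow(Y,\beta)$ between Lagrangian relations and symmetric pairs under which $T_L=|Y^\perp|\sum_v\gamma_{Y,\beta}(v)S(v)$. The $T_L$ span $\End_U(X)$.
\end{thm}

\begin{proof}
Use the $B$-linear coordinates $(u,v)$ on $V\oplus V$ given by $x=u-\theta^*v$ and $y=u+\theta v$. The form becomes $\la u,v'\ra\la v,u'\ra$. Since $\la\theta\theta^*v,v\ra=\la\theta^*v,\theta^*v\ra=1$, we also have
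$$S(y)S(x)^{-1}=c(v,x)^{-1}S(v)=\la u,\theta^*v\ra S(v).$$
Given $(Y,\beta)$, let $L$ consist of all $(u,v)$ such that $v\in Y$ and $\la u,w\ra=\beta(v,w)$ for all $w\in Y$. This is an isotropic submodule of order $|Y||Y^\perp|=|V|$, hence a Lagrangian relation, and $T_L$ is as stated.

Conversely, given $L$, let $Y$ be the set of its $v$-coordinates. For $(u,v),(u',v')\in L$ we have $\la u,v'\ra=\la u',v\ra$, so $\beta(v,v')=\la u,v'\ra$ defines a symmetric pair. The relation attached to this pair contains $L$, and so equals $L$.

The last assertion follows from (\ref{inv}) and Proposition \ref{gauss}.
\end{proof}

Let $N$ be an isotropic submodule, that is, $N\subseteq N^\perp$. Then $M_N=N^\perp/N$ is a symplectic $B$-module. The bicharacter $c$ is trivial on $N\times N^\perp$ and $N^\perp\times N$. Hence
$$P_N=\frac1{|N|}\sum_{n\in N}S(n)$$
is the orthogonal projection onto the fixed space $X^N$ of $S(N)$. This is a $U$-submodule of dimension $\tr P_N=\sqrt{|M_N|}$, and the $S(x)$, $x\in N^\perp$, make it a Schr\"odinger module of $M_N$.

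\begin{lem}\label{triple}
Lagrangian relations $L$ correspond bijectively to triples $(N,N',\phi)$, where $N,N'$ are isotropic submodules and $\phi:M_N\to M_{N'}$ is an isometry. Writing $T_\phi=T_L$, we have $T_\phi=P_{N'}T_\phi P_N$. Moreover, $T_\phi$ restricts to a bijection $X^N\to X^{N'}$ that intertwines $S(x)$ with $S(\phi x)$ for all $x\in M_N$.
\end{lem}

\begin{proof}
Given $L$, let $N=\{x\,|\,(x,0)\in L\}$ and $N'=\{y\,|\,(0,y)\in L\}$. As $L=L^\perp$, the two projections of $L$ are $N^\perp$ and $N'^\perp$. Therefore $L/(N\oplus N')$ is the graph of an isometry $\phi$. Conversely, the preimage in $N^\perp\oplus N'^\perp$ of the graph of an isometry is isotropic of order $|V|$. The remaining assertions follow from Lemma \ref{unique} and Schur's lemma.
\end{proof}

\section{Irreducible constituents of $X$}\label{const}

For an isotropic submodule $N$, let $G_N$ be the group of isometries of $M_N$, and fix a Weil representation $W_N$ of $G_N$ on $X^N$. By Lemma \ref{triple}, $W_N(g)$ is a non-zero multiple of $T_g|_{X^N}$, so it commutes with $U$. Define
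$$\Top(N)=\{\xi\in X^N\,|\,P_{N_1}\xi=0\text{ for all isotropic submodules }N_1\supsetneq N\}.$$
This is the orthogonal complement in $X^N$ of the sum of these $X^{N_1}$. Downward induction on $N$ gives
\begin{equation}\label{sum}
X^N=\sum_{N_1\supseteq N}\Top(N_1),\quad\text{and in particular}\quad X=\sum_N\Top(N).
\end{equation}
The sums need not be direct. An isometry $\phi:M_N\to M_{N'}$ matches the isotropic submodules of $M_N$ and $M_{N'}$, so $T_\phi$ maps $\Top(N)$ isomorphically onto $\Top(N')$. In particular, $\Top(N)$ is a $U\times G_N$-module. Let $E_N$ be the orthogonal projection onto it.

\begin{prop}\label{hom}
The space $\Hom_U(\Top(N),\Top(N'))$ is spanned by the restrictions of the $T_\phi$, where $\phi$ runs through the isometries $M_N\to M_{N'}$.
\end{prop}

\begin{proof}
By Theorem \ref{span} it is spanned by the operators $E_{N'}T_LE_N=E_{N'}TE_N$, where $T=P_{N'}T_LP_N$. Let $H=N\oplus N'$ and $L_1=(L\cap H^\perp)+H$. As $H$ is isotropic, the modular law gives $L_1^\perp=(L+H)\cap H^\perp=L_1$.

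The equation $S(y)T=TS(x)$ holds for $(x,y)\in H$. It also holds for $(x,y)\in L\cap H^\perp$, because then $S(x)$ commutes with $P_N$ and $S(y)$ with $P_{N'}$. By Lemma \ref{unique}, $T$ is a multiple of $T_{L_1}$. The triple $(N_1,N_1',\phi)$ of $L_1$ satisfies $N_1\supseteq N$ and $N_1'\supseteq N'$. If either inclusion is proper, then $E_{N'}T_{L_1}E_N=E_{N'}P_{N_1'}T_{L_1}P_{N_1}E_N=0$. Otherwise $\phi$ is an isometry $M_N\to M_{N'}$.
\end{proof}

Call $N$ and $N'$ equivalent if $M_N$ and $M_{N'}$ are isometric. Let $n_N$ be the size of the class of $N$, and let $\mathcal N$ be a set of representatives for the classes. For $\tau\in\Irr(G_N)$ consider the $U$-module
$$\Top(N,\tau)=\Hom_{G_N}(\tau,\Top(N)).$$

\begin{thm}\label{main}
{\rm(a)} Each $\Top(N,\tau)$ is zero or irreducible.

{\rm(b)} The non-zero $\Top(N,\tau)$ with $N\in\mathcal N$ and $\tau\in\Irr(G_N)$ are pairwise non-isomorphic, and they are all the irreducible constituents of $X$.

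{\rm(c)} Let $N_1,\dots,N_n$ be the class of $N$, and choose isometries $\phi_i:M_N\to M_{N_i}$. There are $\omega_{ij}\in\C G_N$ acting on $\Top(N)$ as $E_NT_{\phi_i}^\dagger T_{\phi_j}$, where $\dagger$ denotes the adjoint. The multiplicity in $X$ of a non-zero $\Top(N,\tau)$ is the rank of the block matrix $(\tau(\omega_{ij}))$. In particular, it is at most $n_N\deg\tau$.
\end{thm}

\begin{proof}
We have $\Top(N)\cong\bigoplus_\tau\Top(N,\tau)\otimes\tau$. By Proposition \ref{hom}, $\End_U(\Top(N))$ is the image of $\C G_N$, that is, the product of the algebras $\End(\tau)$ over those $\tau$ that occur. Hence, for fixed $N$, the non-zero $\Top(N,\tau)$ are irreducible and pairwise non-isomorphic. The same proposition shows that $\Top(N)$ and $\Top(N')$ are disjoint if $N,N'$ are inequivalent, while they are isomorphic otherwise. Together with (\ref{sum}), this proves (a), (b) and the existence of the $\omega_{ij}$.

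The map $\Phi:\Top(N)^n\to X$, $(\xi_i)\mapsto\sum T_{\phi_i}\xi_i$, has image $\sum\Top(N_i)$. By (\ref{sum}) and disjointness, this image contains the whole $\Top(N,\tau)$-homogeneous component of $X$. It is isomorphic to the image of $\Phi^\dagger\Phi$, which acts on $\Top(N,\tau)\otimes\tau^n$ as $1\otimes(\tau(\omega_{ij}))$. This proves (c).
\end{proof}

\section{Multiplicities of the irreducible constituents}\label{mult}

\begin{thm}\label{mf}
The $U$-module $X$ is multiplicity free if and only if $n_N=1$ and $G_N$ is abelian for every isotropic submodule $N$.
\end{thm}

\begin{proof}
Sufficiency follows from Theorem \ref{main}(c). Suppose $X$ is multiplicity free, so that $\End_U(X)$ is commutative. If $\phi:M_N\to M_{N'}$ is an isometry, then $T_\phi=T_\phi P_N=P_NT_\phi$. Thus $X^{N'}\subseteq X^N$, and equality holds by dimensions. Then $P_N=P_{N'}$, whence $N=N'$. Furthermore, the operators $W_N(g)$ commute, and $W_N$ is faithful because $W_N(g)$ conjugates $S(x)$ to $S(gx)$.
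\end{proof}

\begin{thm}\label{stable}
Suppose $B$ has an idempotent $e$, with $ee^*=e^*e=0$, such that every submodule $Y$ of $V$ is generated by a single element of $eY$. Then the $T_L$ form a basis of $\End_U(X)$. Every $\Top(N,\tau)$ is non-zero, and its multiplicity in $X$ is $n_N\deg\tau$.
\end{thm}

\begin{proof}
Suppose there is a non-trivial linear relation among the $\gamma_{Y,\beta}$, and let $Y$ be maximal among the submodules occurring in it. Let $v_0\in eY$ generate $Y$. For $y\in Y$ the vector $v=v_0+e^*y$ also generates $Y$, since $ev=v_0$. So the only terms of the relation that can be non-zero at $v$ are those belonging to $Y$. Each $\beta$ is trivial on $eY\times eY$ and on $e^*Y\times e^*Y$, whence
$$\gamma_{Y,\beta}(v)=\beta(\theta v_0,e^*y)\beta(\theta e^*y,v_0)=\beta(\theta v_0,y)\beta(\theta^*v_0,y)=\beta(v_0,y).$$
Distinct $\beta$ give distinct characters $\beta(v_0,-)$ of $Y$, because $v_0$ generates $Y$. This contradicts the linear independence of characters. So the $T_L$ form a basis, and Lemma \ref{triple} gives
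$$\dim\End_U(X)=\sum_{N\in\mathcal N}n_N^2|G_N|=\sum_{N\in\mathcal N}\sum_\tau(n_N\deg\tau)^2.$$
The left side is the sum of the squares of the multiplicities, so all the bounds in Theorem \ref{main}(c) are attained, and no pair $(N,\tau)$ is missing.
\end{proof}

\begin{cor}\label{free}
In Example {\rm\ref{ex}(b)}, let $V$ be free of rank $m\geq1$.

{\rm(a)} Whether $X$ is multiplicity free depends only on $(A,*)$, and not on $m$, $h$ or $\mu$.

{\rm(b)} If every ideal of $A$ is generated by $r$ elements and $V$ contains $r$ mutually orthogonal hyperbolic planes, then the conclusions of Theorem {\rm\ref{stable}} hold.
\end{cor}

\begin{proof}
Here $B\cong M_m(A)$, so the submodules are the $\ia V$ with $\ia$ an ideal of $A$. We have $(\ia V)^\perp=\ia^\perp V$, where $\ia^\perp$ is the annihilator of $\ia^*$. By Morita equivalence, the $B$-linear bijections $M_{\ia V}\to M_{\mathfrak bV}$ are induced by the $A$-linear bijections $\phi:\ia^\perp/\ia\to\mathfrak b^\perp/\mathfrak b$. Since $h$ takes every value in $A$ and $\mu$ is primitive, $\phi$ gives an isometry if and only if
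\begin{equation}\label{iso}
\phi(x)^*\phi(y)=x^*y\ \text{ in }A,\qquad x,y\in\ia^\perp/\ia.
\end{equation}
Thus the $n_N$ and $G_N$ depend only on $(A,*)$, and (a) follows from Theorem \ref{mf}.

For (b), let $\{u_i,v_i\}$ be hyperbolic bases of the planes. Let $e$ be the projection onto the span of the $u_i$ that kills the $v_i$ and the orthogonal complement of the planes. If $a_1,\dots,a_r$ generate $\ia$, then $\sum a_iu_i$ generates $\ia V$ over $B$.
\end{proof}

\begin{exa}
Let $q$ be odd and let the involution be trivial, so that $U=\Sp_{2n}(A)$.

(a) If $A=F_q[x,y]/(x^2,y^2)$, both $\ia=(x)$ and $\ia=(y)$ satisfy $\ia=\ia^\perp$. Hence $X$ is never multiplicity free.

(b) Let $A=F_q\oplus A_1\oplus A_2\oplus A_3$ be the graded commutative algebra with $A_1=A_2=F_{q^2}$ and $A_3=F_q$, whose products $A_1\times A_1\to A_2$ and $A_1\times A_2\to A_3$ are $xy$ and $\mathrm{Tr}(xy)$. It is not principal. Its only minimal ideal is $A_3$, so it has a primitive character. We claim that $X$ is multiplicity free for every $n$.

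The ideals with $\ia^2=0$ are $0$, $A_3$, $A_2+A_3$, and $\lambda+A_3$ for each $F_q$-line $\lambda$ in $A_2$. The modules $\ia^\perp/\ia$ have dimensions $6,4,0,2$ respectively. For $\ia=0$ the isometry group is $\{\pm1\}$.

For $\ia=A_3$, condition (\ref{iso}) in degree $2$ shows that every isometry has the form $\pm(1+\eta)$, where $\eta A_1\subseteq A_2$ and $\eta A_2=0$. Such maps commute.

For $\ia=\lambda+A_3$, the module $\ia^\perp/\ia$ is generated by any non-zero $x\in A_1$ with $\mathrm{Tr}(x\lambda)=0$. An isometry onto the module of a line $\lambda'$ sends $x$ to some $x'+w$, with $x'\in A_1$, $w\in A_2$ and $(x'+w)^2=x^2$. Then $x'=\pm x$, so $\lambda'=\lambda$, and $\mathrm{Tr}(xw)=0$, so $w\in\lambda$. The isometry is therefore $\pm1$. The claim now follows from Theorem \ref{mf}.
\end{exa}

\section{Degrees of the irreducible constituents}\label{deg}

Fix $N$ and write $M=M_N$, $G=G_N$. The socle of $M$ is $\Sigma=(JM)^\perp$. In this section we suppose that $\Sigma$ is isotropic, that is, $\Sigma\subseteq JM$. Let
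$$Z=\{g\in G\,|\,(g-1)M\subseteq\Sigma\}.$$
Each $g\in Z$ is trivial on $JM=\Sigma^\perp$. By Schur's lemma, $Z$ acts on the fixed space $X_0$ of $S(\Sigma)$ in $X^N$ through a linear character $\epsilon$. For $v\in M$ put
$$\alpha_v(g)=\epsilon(g)\la\theta(g-1)v,v\ra,\qquad g\in Z.$$
Let $\Omega$ be the set of those $v\in M/JM$ that generate $M/JM$ as a $B$-module.

\begin{thm}\label{degree}
Each $\alpha_v$ is a linear character of $Z$ depending only on $v+JM$, and
$$\dim\Top(N,\tau)=\frac{\sqrt{|M|}}{[G:Z]\,|M/JM|}\sum_{v\in\Omega}[\tau|_Z,\alpha_v].$$
\end{thm}

\begin{proof}
The space $X^N$ is the direct sum of the $X_v=S(v)X_0$, $v\in M/JM$, and $S(n)$ acts on $X_v$ as $\la n,v\ra$ for $n\in\Sigma$. Each $X_v$ has dimension $\sqrt{|M|}/|M/JM|$. The minimal non-zero isotropic submodules of $M$ are its simple submodules. The projection attached to one of them, say $N_1$, is $1$ on $X_v$ if $v\in N_1^\perp$ and $0$ otherwise. As the $N_1^\perp$ are the maximal submodules of $M$, we obtain $\Top(N)=\bigoplus_{v\in\Omega}X_v$.

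Let $g\in Z$ and $n=gv-v\in\Sigma$. For $\xi\in X_0$ we have
$$W_N(g)S(v)\xi=\epsilon(g)S(v+n)\xi=\epsilon(g)c(v,n)^{-1}S(v)\xi=\alpha_v(g)S(v)\xi.$$
Thus $Z$ acts on $X_v$ through $\alpha_v$, which proves the first assertion. The formula will follow once we show that every $g\in G\setminus Z$ has trace $0$ on $\Top(N)$.

Such a $g$ permutes the $X_v$, so let $v\in\Omega$ be such that $g$ preserves $X_v$. The submodule $(g-1)JM=J(g-1)M$ is non-zero and hence contains a simple submodule, which is not orthogonal to $v$. So there is $x\in JM$ such that $n=gx-x$ lies in $\Sigma$ and $\la n,v\ra\neq1$. The operator $S(x)$ preserves $X_v$, and on $X_v$ we have
$$W_N(g)S(x)W_N(g)^{-1}=S(x)S(n)=\la n,v\ra S(x).$$
Thus $W_N(g)|_{X_v}$ is conjugate to $\la n,v\ra W_N(g)|_{X_v}$, and its trace is $0$.
\end{proof}

\begin{note}
If $X$ is multiplicity free, or if Theorem \ref{stable} applies, the sums (\ref{sum}) are direct, by disjointness and by a dimension count respectively. No condition on the socle is then needed to obtain the degrees from Weil characters. Indeed, $g\in G_N$ permutes the summands, and M\"obius inversion gives
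$$\tr(g\,|\,\Top(N))=\sum_{N_1}\mu_g(N,N_1)\,\tr(g\,|\,X^{N_1}).$$
Here $N_1$ runs through the poset of isotropic submodules containing $N$ for which $N_1/N$ is $g$-stable, and $\mu_g$ is its M\"obius function.
\end{note}

\section{The case of a principal ring}\label{secprin}

We take up Example \ref{ex}(a) with $A$ commutative, local and principal, and $V$ arbitrary. When the involution is trivial, the results of this section are due to Dutta and Prasad \cite{DP}.

Let $\rr$ be the maximal ideal of $A$, and let $F_q$ be the fixed field of $*$ in $A/\rr$. We say that $A$ is \emph{unramified} if $A/\rr=F_{q^2}$; here $q$ may be even. Otherwise $q$ is odd, and we say that $A$ is \emph{symplectic} or \emph{ramified} according as $*$ acts on $\rr/\rr^2$ by $1$ or by $-1\neq1$.

For $j$ at most the nilpotency degree of $\rr$, let $C_j$ be the group of all $z\in A/\rr^j$ with $zz^*=1$, so that $C_0=1$. By Lemma \ref{witt}, $C_j\to C_{j-1}$ is onto. Call its kernel $Z_j$. The group $Z_1$ is cyclic, of order $q+1$ in the unramified case and $2$ otherwise. For $j\geq2$,
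$$Z_j=\{1+t\,|\,t\in\rr^{j-1}/\rr^j,\ t^*=-t\}.$$
This has order $q$ if $A$ is unramified, or if $A$ is ramified and $j$ is even, and is trivial otherwise. Hence for $j\geq1$ we have $|C_j|=2$, $(q+1)q^{j-1}$ or $2q^{\lfloor j/2\rfloor}$ in the symplectic, unramified and ramified cases respectively.

There is an orthogonal decomposition
$$V=\bigoplus_{k\in\Lambda}V_k,\qquad V_k\text{ free of rank }m_k\geq1\text{ over }A/\rr^k,$$
where $\Lambda$ is a finite set of positive integers. To see this, let $k$ be least with $\rr^kV=0$, and write $V=V_k\oplus V'$ with $V_k$ free over $A/\rr^k$ and $\rr^{k-1}V'=0$. The socle $\rr^{k-1}V_k$ of $V_k$ is orthogonal to $V'$, so $V_k$ is non-degenerate and splits off orthogonally.

Let $\mathcal D$ be the set of integer families $d=(d_k)_{k\in\Lambda}$ such that
$$0\leq d_k\leq k,\qquad d_k\equiv k\bmod 2,\qquad |d_k-d_l|\leq|k-l|\qquad(k,l\in\Lambda).$$
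For $d\in\mathcal D$ and $k\neq l$ put $e_{kl}=\max\{0,(d_k+d_l-|k-l|)/2\}$, an integer not exceeding $\min\{d_k,d_l\}$. Define
$$G_d=\Big\{(z_k)\in\prod_{k\in\Lambda}C_{d_k}\ \Big|\ z_k\equiv z_l\bmod\rr^{e_{kl}}\text{ for all }k\neq l\Big\}.$$
If $k<j<l$ then $e_{kl}\leq\min\{e_{kj},e_{jl}\}$, so only the congruences between consecutive elements of $\Lambda$ matter. Therefore
$$|G_d|=\prod_{k\in\Lambda}|C_{d_k}|\Big/\prod_{k<l\text{ consecutive}}|C_{e_{kl}}|.$$

\begin{lem}\label{subm}
The isotropic submodules of $V$ are the $N_d=\bigoplus_k\rr^{(k+d_k)/2}V_k$ with $d\in\mathcal D$. The module $M_d=M_{N_d}$ is an orthogonal sum of free $A/\rr^{d_k}$-modules $M_k$ of rank $m_k$, and its isometry group is $G_d$.
\end{lem}

\begin{proof}
We have $B=\bigoplus_{k,l}\Hom_A(V_l,V_k)$. The subgroups of $V$ stable under the diagonal blocks are the $\bigoplus\rr^{a_k}V_k$ with $0\leq a_k\leq k$. The images of $\rr^aV_l$ under $\Hom_A(V_l,V_k)$ generate $\rr^{a+\max\{0,k-l\}}V_k$. So stability under $B$ means that $0\leq a_k-a_l\leq k-l$ whenever $l<k$. The orthogonal complement is $\bigoplus\rr^{k-a_k}V_k$, and isotropy means that $2a_k\geq k$ for all $k$. Setting $d_k=2a_k-k$ gives the first assertion, with $M_k=\rr^{(k-d_k)/2}V_k/\rr^{(k+d_k)/2}V_k$. The same rule shows that
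\begin{equation}\label{image}
\Hom_A(V_l,V_k)\,M_l=\rr^{d_k-e_{kl}}M_k,\qquad k\neq l.
\end{equation}
An endomorphism of $M_d$ commuting with the diagonal blocks acts on each $M_k$ as a scalar $z_k\in A/\rr^{d_k}$. By (\ref{image}) it commutes with the other blocks if and only if $z_k\equiv z_l\bmod\rr^{e_{kl}}$ for all $k\neq l$. It is an isometry if and only if, in addition, all $z_kz_k^*=1$.
\end{proof}

Write $\Top(d)$ for $\Top(N_d)$. As $G_d$ is abelian, $\Top(d,\tau)=\Top(N_d,\tau)$ is just the $\tau$-eigenspace of $G_d$ in $\Top(d)$.

\begin{thm}\label{prin}
The $U$-module $X$ is multiplicity free, and
$$X=\bigoplus_{d\in\mathcal D}\ \bigoplus_{\tau\in\Irr(G_d)}\Top(d,\tau),$$
where each summand is zero or irreducible. If all elements of $\Lambda$ are even, every irreducible constituent is monomial.
\end{thm}

\begin{proof}
The $B$-module $M_d$ determines $d$, through the orders of the $M_k$. So the first two assertions follow from Lemma \ref{subm} and Theorems \ref{main} and \ref{mf}.

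If all $k\in\Lambda$ are even, then $d=0$ lies in $\mathcal D$, and $N_0=N_0^\perp$ contains every $N_d$. The eigenspaces of $S(N_0)$ in $X$ are lines, and $U$ permutes them. Each $\Top(d)$ is a sum of some of these lines, and $G_d$ permutes those. Project them onto $\Top(d,\tau)$. Lines in one $G_d$-orbit have the same image, and the non-zero images coming from different orbits are independent. Thus $\Top(d,\tau)$ is a direct sum of lines permuted by $U$, transitively by irreducibility.
\end{proof}

Call $k\in\Lambda$ a \emph{peak} of $d$ if $d_k>0$ and $d_k>e_{kl}$ for all $l\neq k$. The product of the groups $Z_{d_k}$ over all peaks is a subgroup of $G_d$. For $\tau\in\Irr(G_d)$, let $\tau_k$ be its restriction to $Z_{d_k}$.

Let $k$ be a peak, and write $j=d_k$, $m=m_k$. We define a number $\rho_k(\chi)$ for each character $\chi$ of $Z_j$.

(1) If $j=1$ and $A$ is unramified, $\rho_k(\chi)=q^{-m}\Big(\dfrac{q^m-(-1)^m}{q+1}+(-1)^m\delta_{\chi,1}\Big)$.

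(2) If $j=1$ and $A$ is symplectic or ramified, $\rho_k(\chi)=(1+\chi(-1)q^{-m/2})/2$.

(3) If $j\geq2$ and $Z_j$ is trivial, $\rho_k(1)=1-q^{-m}$.

(4) Suppose $j\geq2$ and $Z_j=\{1+st_0\,|\,s\in F_q\}$ has order $q$. Fix a non-trivial character $\psi$ of $F_q^+$. The bicharacter $\la t_0u,v\ra$ on $M_k/\rr M_k$ is symmetric and non-degenerate. In the ramified case it equals $\psi(2b(u,v))$ for a non-degenerate symmetric bilinear form $b$. In the unramified case it equals $\psi(\mathrm{Tr}\,b(u,v))$ for a non-degenerate hermitian form $b$. In both cases $Q_k(v)=b(v,v)$ is a non-degenerate quadratic form over $F_q$, of dimension $n=m$ or $n=2m$ respectively, and
\begin{equation}\label{Q}
\la\theta st_0v,v\ra=\psi(sQ_k(v)),\qquad s\in F_q.
\end{equation}
If $\chi(1+st_0)=\psi(st)$ for all $s$, we put $\rho_k(\chi)=q^{-n}\nu_k(t)$, where $\nu_k(t)$ is the number of $v\neq0$ with $Q_k(v)=t$. These numbers are classical \cite[\S6.2]{LN}:
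$$\nu_k(t)=\begin{cases}
q^{n-1}-\eta q^{n/2-1}&n\text{ even},\ t\neq0,\\
(q^{n/2}-\eta)(q^{n/2-1}+\eta)&n\text{ even},\ t=0,\\
q^{n-1}+\eta_tq^{(n-1)/2}&n\text{ odd},\ t\neq0,\\
q^{n-1}-1&n\text{ odd},\ t=0.
\end{cases}$$
Here $\eta=1$ if $Q_k$ is split and $\eta=-1$ if not, so that $\eta=(-1)^m$ in the unramified case. The sign $\eta_t$ is the quadratic character of $(-1)^{(n-1)/2}\,t\det b$.

\begin{thm}\label{prindeg}
With the normalization of the Weil representation of $G_d$ made in the proof,
$$\dim\Top(d,\tau)=\frac{|A/\rr|^{\frac12\sum_km_kd_k}}{|G_d|}\prod_{k\ \mathrm{peak}}|Z_{d_k}|\,\rho_k(\tau_k).$$
\end{thm}

\begin{proof}
The radical of $B$ is the sum of $\rr B$ and the off-diagonal blocks. By (\ref{image}), $M_d/JM_d=\bigoplus M_k/\rr M_k$, where $k$ runs over the peaks. Hence the socle of $M_d$ is $\bigoplus\rr^{d_k-1}M_k$, again over the peaks. In both sums the terms are pairwise non-isomorphic simple modules.

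Let $\Pi_1$ and $\Pi_2$ be the sets of peaks with $d_k=1$ and $d_k\geq2$ respectively. If $k\in\Pi_1$ then all $e_{kl}=0$. So $M_d$ is the orthogonal sum of the $B$-modules $M_k$, $k\in\Pi_1$, and $M'=\bigoplus_{k\notin\Pi_1}M_k$. Correspondingly, $G_d=G'\times\prod_{\Pi_1}Z_1$, where $G'$ is the isometry group of $M'$. The socle of $M'$ is isotropic and contains every simple isotropic submodule of $M_d$. Therefore $\Top(d)$ is the tensor product of the space $\Top(0)$ formed for $M'$ and the Schr\"odinger modules of the $M_k$, $k\in\Pi_1$. We choose a Weil representation on each factor separately.

For $k\in\Pi_1$, apply Lemma \ref{cyc} to $Z_1$ acting on $M_k$. Normalize so that the trivial character has the exceptional multiplicity, or the larger one if $|Z_1|=2$. The multiplicities add up to $\sqrt{|M_k|}$, and this forces that of $\chi$ to be $\sqrt{|M_k|}\,\rho_k(\chi)$.

Now apply Theorem \ref{degree} to $M'$. Its group $Z$ is $\prod_{\Pi_2}Z_{d_k}$. Since $G'$ is abelian, $\epsilon$ extends to $G'$, and we normalize so that $\epsilon=1$. The set $\Omega$ consists of the $(v_k)\in\bigoplus_{\Pi_2}M_k/\rr M_k$ with all $v_k\neq0$, and $\alpha_v((z_k))=\prod\la\theta(z_k-1)v_k,v_k\ra$. By (\ref{Q}), the number of $v\in\Omega$ with $\alpha_v=\tau|_Z$ is $|M'/JM'|\prod_{\Pi_2}\rho_k(\tau_k)$. So this factor contributes $\sqrt{|M'|}\,[G':Z]^{-1}\prod_{\Pi_2}\rho_k(\tau_k)$. Multiplying all the contributions gives the formula.
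\end{proof}

\begin{cor}\label{count}
We have $\Top(d,\tau)=0$ if and only if some peak $k$ of $d$ satisfies one of the following:

{\rm(i)} $A$ is unramified, $m_k=1$ and $\tau_k=1$;

{\rm(ii)} $A$ is ramified, $k$ is even, $m_k=2$, $Q_k$ is anisotropic and $\tau_k=1$;

{\rm(iii)} $A$ is ramified, $k$ is even, $m_k=1$, and the parameter $t$ of $\tau_k$ is not a non-zero value of $Q_k$.

\noindent The number of irreducible constituents of $X$ is
$$\sum_{d\in\mathcal D}|G_d|\prod_{k\ \mathrm{peak\ of}\ d}\kappa_k,$$
where $\kappa_k=1-|Z_{d_k}|^{-1}$ if $V_k$ is as in {\rm(i)} or {\rm(ii)}, $\kappa_k=(q-1)/(2q)$ if $V_k$ is as in {\rm(iii)}, and $\kappa_k=1$ otherwise.
\end{cor}

\begin{proof}
The three cases are those in which $\rho_k(\tau_k)=0$, and $\kappa_k$ is the proportion of characters of $Z_{d_k}$ at which $\rho_k$ does not vanish. Every character of $\prod Z_{d_k}$ has the same number of extensions to $G_d$.
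\end{proof}

\begin{note}
The setting of \cite{HS} is the ramified case with $\Lambda=\{2\ell\}$. There $d=2j$ with $0\leq j\leq\ell$, and $|G_d|=2q^j$ for $j\geq1$. Corollary \ref{count} gives the three totals $q^\ell$, $2q^\ell-1$ and $1+2(q+\dots+q^\ell)$ found in that paper. The degrees for $j\geq1$ are $q^{(m-1)(j-1)}\nu_{2\ell}(t)/2$.
\end{note}

\section{Unitary groups over local fields}\label{secloc}

Let $F/K$ be as in the introduction, with non-trivial automorphism $*$. Let $\mathcal R$ be the ring of integers of $F$ and $\varpi$ a uniformizer of $K$. Let $(\mathcal V,h)$ be a non-degenerate hermitian space over $F$. Choose a non-trivial continuous character $\mu$ of $F^+$ that is trivial on $K$, and $\theta\in F$ with $\theta+\theta^*=1$. Put $\la u,v\ra=\mu(h(u,v))$ and $c(u,v)=\mu(\theta h(u,v))$.

Let $\mathcal X$ be the smooth irreducible module with operators satisfying $S(u)S(v)=c(u,v)S(u+v)$ (see \cite[Ch.~2]{MVW}). The unitary group acts projectively on $\mathcal X$ by the Weil representation, and multiplicities refer to the resulting central extension. The choice of $\theta$ is immaterial. Replacing $\theta$ by $\theta+t$, where $t+t^*=0$, amounts to rescaling each $S(v)$ by a function of $h(v,v)$.

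Let $\mathcal L$ be any $\mathcal R$-lattice spanning $\mathcal V$, and let $\Gamma$ be its stabilizer in the unitary group. Every compact subgroup stabilizes a lattice, so every maximal compact subgroup has this form. For large $n$, $c$ is trivial on $\mathcal L_n=\varpi^n\mathcal L$. The fixed spaces $\mathcal X_n$ of $S(\mathcal L_n)$ are finite dimensional and $\Gamma$-stable, and their union is $\mathcal X$.

\begin{thm}\label{tame}
Suppose $p$ is odd or $F/K$ is unramified. For large $n$, $V=\mathcal L_n^\perp/\mathcal L_n$ is a symplectic module over a finite quotient $A$ of $\mathcal R$, the group $\Gamma$ maps onto its unitary group $U$, and $\mathcal X_n$ is its Weil module up to scalars. Hence the irreducible constituents of $\mathcal X$ under $\Gamma$, and their degrees, are those of Theorems {\rm\ref{prin}} and {\rm\ref{prindeg}}.
\end{thm}

\begin{proof}
The hypothesis lets us take $\theta\in\mathcal R$. Then $\mathcal X_n$ is the Schr\"odinger module of $V$, as in \S\ref{comm}, and only the surjectivity needs proof.

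Let $\mathcal B$ be the order of $F$-linear maps preserving both $\mathcal L_n$ and $\mathcal L_n^\perp$. It is stable under adjoints, and its unitary group is $\Gamma$. As $\mathcal L_n^\perp$ is free, $\mathcal B$ maps onto $\End_A(V)$, say with kernel $\mathcal I$. Let $b\in\mathcal B$ map to an element of $U$. Lemma \ref{witt}, applied to $\mathcal B/\varpi^i\mathcal B$, shows that for each large $i$ the compact set $b+\mathcal I$ contains an element that is unitary modulo $\varpi^i\mathcal B$. A limit point of these elements lies in $\Gamma$.
\end{proof}

In the wildly ramified case there is no $\theta\in\mathcal R$. We use instead Gelfand's trick, with anti-isometries of the kind introduced in \cite[Ch.~4]{MVW}. An anti-isometry of $\mathcal L$ is a $*$-semilinear bijection $\sigma$ of $\mathcal V$ with $\sigma\mathcal L=\mathcal L$ and $h(\sigma u,\sigma v)=h(v,u)$.

\begin{lem}\label{anti}
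There is a dense set of vectors in $\mathcal V$ each of which is fixed by some anti-isometry of $\mathcal L$.
\end{lem}

\begin{proof}
Choose $u,v\in\mathcal L$ with $h(u,v)$ of least valuation, taking $u=v$ if possible. Then $\mathcal Ru+\mathcal Rv$ splits off orthogonally. So $\mathcal L$ is an orthogonal sum of lattices of rank at most $2$, and it suffices to treat these. The vectors $v$ with $h(v,v)\neq0$ are dense; fix one.

In rank $1$ take $\sigma(xv)=x^*v$. In rank $2$ write $\mathcal L=\mathcal Rav\oplus\mathcal Rw$ with $a\in F^\times$, and $w=bv+u$ with $b\in F$ and $h(v,u)=0$. Let $\zeta=b^*/b$ if $b\neq0$, and $\zeta=1$ otherwise. Define
$$\sigma(xv+yu)=x^*v+y^*\zeta u,\qquad x,y\in F.$$
This reverses $h$, because $\zeta\zeta^*=1$, and it fixes $v$. It preserves $\mathcal L$, because $\sigma(av)=a^*v$ and $\sigma w=\zeta w$.
\end{proof}

\begin{thm}\label{local}
For every separable quadratic extension $F/K$ and every lattice $\mathcal L$, the restriction of $\mathcal X$ to $\Gamma$ is multiplicity free.
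\end{thm}

\begin{proof}
Let $\mathcal H$ be the algebra of locally constant, compactly supported functions on $\mathcal V$, with product
$$(f_1\star f_2)(w)=\int f_1(u)f_2(w-u)c(u,w-u)\,du.$$
It acts irreducibly on $\mathcal X$ by $S(f)=\int f(v)S(v)\,dv$. The projection $P_n$ onto $\mathcal X_n$ has the form $S(f)$. By Burnside's theorem, so does $TP_n$ for every $T\in\End(\mathcal X_n)$. If $T$ commutes with $\Gamma$, averaging allows us to take $f$ to be $\Gamma$-invariant. It therefore suffices to prove that $\mathcal H^\Gamma$ is commutative.

Fix an anti-isometry $\sigma$ of $\mathcal L$. It preserves the Haar measure and satisfies $c(\sigma u,\sigma v)=c(v,u)$, so $f\mapsto f\circ\sigma$ is an anti-automorphism of $\mathcal H$. If $v$ is fixed by an anti-isometry $\sigma_v$, then $\sigma\sigma_v\in\Gamma$ and $\sigma v=\sigma\sigma_vv\in\Gamma v$. By Lemma \ref{anti} and continuity, $f\circ\sigma=f$ for all $f\in\mathcal H^\Gamma$. Thus the identity map of $\mathcal H^\Gamma$ is an anti-automorphism, as required.
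\end{proof}

\begin{thebibliography}{CHQS}

\bibitem[CMS]{CMS} G. Cliff, D. McNeilly and F. Szechtman, \emph{Weil representations of symplectic groups over rings}, J. London Math. Soc. (2) 62 (2000), 423--436.

\bibitem[CHQS]{CHQS} J. Cruickshank, A. Herman, R. Quinlan and F. Szechtman, \emph{Unitary groups over local rings}, arXiv:1303.5106.

\bibitem[DP]{DP} K. Dutta and A. Prasad, \emph{Combinatorics of finite abelian groups and Weil representations}, arXiv:1010.3528.

\bibitem[F]{F} U. A. First, \emph{Witt's extension theorem for quadratic spaces over semiperfect rings}, J. Pure Appl. Algebra 219 (2015); arXiv:1408.0522.

\bibitem[Ge]{Ge} P. G\'erardin, \emph{Weil representations associated to finite fields}, J. Algebra 46 (1977), 54--101.

\bibitem[GNW]{GNW} D. Gross, S. Nezami and M. Walter, \emph{Schur--Weyl duality for the Clifford group with applications}, Comm. Math. Phys. 385 (2021).

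\bibitem[GH]{GH} S. Gurevich and R. Howe, \emph{Small representations of finite classical groups}, in Progr. Math. 323, Birkh\"auser, 2017.

\bibitem[HSS]{HSS} A. Herman, M. Shau and F. Szechtman, \emph{Weil representations of unitary groups over ramified extensions of finite local rings with odd nilpotency length}, arXiv:1801.10268.

\bibitem[HS]{HS} A. Herman and F. Szechtman, \emph{The Weil representation of a unitary group associated to a ramified quadratic extension of a finite local ring}, arXiv:1306.3997.

\bibitem[K]{K} S. Kriz, \emph{Howe duality over finite fields I: The two stable ranges}, arXiv:2412.15346.

\bibitem[L]{L} T. Y. Lam, \emph{A first course in noncommutative rings}, 2nd ed., Springer, 2001.

\bibitem[LN]{LN} R. Lidl and H. Niederreiter, \emph{Finite fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem[MT]{MT} K. Maktouf and P. Torasso, \emph{Restriction de la repr\'esentation de Weil \`a un sous-groupe compact maximal ou \`a un tore maximal elliptique}, arXiv:1101.0560.

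\bibitem[MVW]{MVW} C. M{\oe}glin, M.-F. Vign\'eras and J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291, Springer, 1987.

\bibitem[MG]{MG} F. Montealegre-Mora and D. Gross, \emph{Rank-deficient representations in the Theta correspondence over finite fields arise from quantum codes}, arXiv:1906.07230.

\bibitem[NRS]{NRS} G. Nebe, E. M. Rains and N. J. A. Sloane, \emph{Self-dual codes and invariant theory}, Springer, 2006.

\bibitem[Ne]{Ne} Yu. A. Neretin, \emph{On the Weil representation of infinite-dimensional symplectic group over a finite field}, arXiv:1703.07238.

\bibitem[P]{P} D. Prasad, \emph{A brief survey on the theta correspondence}, in Contemp. Math. 210, Amer. Math. Soc., 1998.

\bibitem[SS]{SS} M. Shau and F. Szechtman, \emph{Clifford theory of Weil representations of unitary groups}, arXiv:1805.01857.

\bibitem[S]{S} F. Szechtman, \emph{Weil representations of unitary groups}, J. Algebra 221 (1999), 161--187.

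\bibitem[T]{T} Y. Takahashi, \emph{An irreducible decomposition of the Weil representation restricted to open compact subgroups}, arXiv:2609.25045.

\end{thebibliography}

\end{document}
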